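\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sym}{\mathfrak{S}}

\begin{document}
\title{The existence and the number of Whitney duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two graded posets are Whitney duals if their Whitney numbers of the first and second kind are interchanged, up to sign. Gonz\'alez D'Le\'on, Hallam, and Quiceno found three nonisomorphic Whitney duals shared by the pointed and the weighted partition posets. We show that the total number of these duals is
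$$\frac{2^{a_1a_2+\cdots+a_{n-2}a_{n-1}}}{a_1!\cdots a_{n-1}!}\exp\Big(-\Big(\frac{\ln 2}{12}+\frac1{144}+o(1)\Big)n^8\Big),\qquad a_k=\binom{n-1}{k}n^k,$$
and we count the Whitney twins with the same precision. More generally, for every binary Koszul basic-set operad $\P$ and all large $n$, we prove that $\Pi_n^{\P}$ has a Whitney dual if and only if $\P^!(n)\ne0$, and we count the duals.

We also give an existence theorem for Whitney duals that needs no edge labeling. Finally, we determine the Whitney-realizable and the Whitney-dualizable pairs of sequences asymptotically in each fixed rank, and show that recognizing them is NP-hard when the rank is unbounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite graded poset $P$ with a least element $\hat 0$ has two sequences of \emph{Whitney numbers}. The number $W_k(P)$ counts the elements of rank $k$, and $w_k(P)$ is the sum of their M\"obius values. This article concerns two questions about these invariants: which values can they take, and how many posets take given values?

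\subsection{Whitney duals and Whitney twins}
Gonz\'alez D'Le\'on and Hallam \cite{GH} call $P$ and $Q$ \emph{Whitney duals} if $|w_k(P)|=W_k(Q)$ and $|w_k(Q)|=W_k(P)$ for all $k$. They ask which posets have a Whitney dual, and they construct one from any EW-labeling, or from a chain-edge version of such a labeling. Their method covers geometric lattices and noncrossing partition lattices, and it was applied to lattice path matroids in \cite{BDKL}.

Gonz\'alez D'Le\'on, Hallam, and Quiceno \cite{GHQ} study uniqueness. They call posets with equal Whitney numbers of both kinds \emph{Whitney twins}. By work of Gonz\'alez D'Le\'on and Wachs \cite{GW}, the pointed partition poset $\Pi_n^\bullet$ and the weighted partition poset $\Pi_n^w$ are twins, with $w_k=(-1)^ka_k$ and $W_k=b_k$ given by
\begin{equation}\label{eq:ab}
a_k=\binom{n-1}{k}n^k,\qquad b_k=\binom nk(n-k)^k.
\end{equation}
It is proved in \cite{GHQ} that both posets have EW-labelings, and that for $n\ge4$ they have at least three nonisomorphic Whitney duals.

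\subsection{The number of Whitney duals}
We replace this lower bound with an asymptotic count. Put
$$\kappa=\frac{\ln 2}{12}+\frac1{144}=0.0647\ldots$$
In Corollary~\ref{cor:pointed} we show that the number of isomorphism classes of Whitney duals of $\Pi_n^\bullet$, or equivalently of $\Pi_n^w$, is
\begin{equation}\label{eq:main}
\frac{2^{a_1a_2+a_2a_3+\cdots+a_{n-2}a_{n-1}}}{a_1!\,a_2!\cdots a_{n-1}!}\;e^{-(\kappa+o(1))n^8}.
\end{equation}
The logarithm of this number has order $n^{2n-2}$, and \eqref{eq:main} determines it up to $o(n^8)$. The same formula with $b_k$ in place of $a_k$ counts the Whitney twins. These counts include all graded posets with the required Whitney numbers. We make no claim about how many of them come from EW-labelings.

The proof views a graded poset as a stack of bipartite graphs, as in the enumerations of Klarner \cite{Klarner} and of Kleitman and Rothschild \cite{KR}. We find the cost of forcing a random stack to have exactly the prescribed M\"obius sums. Almost all of this cost is incurred in ranks three and four, which give the two terms of $\kappa$.

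\subsection{Existence without labelings}
The posets $\Pi_n^\bullet$ and $\Pi_n^w$ are the cases $\P=\mathcal{P}erm$ and $\P=\mathcal{C}om^2$ of Vallette's operadic partition posets $\Pi_n^{\P}$ \cite{Vallette}. Theorem~\ref{thm:operad} treats every binary Koszul basic-set operad $\P$. For large $n$, the only obstruction to a Whitney dual is the vanishing of the Koszul dual operad in arity $n$, and in all other cases a formula like \eqref{eq:main} holds.

A poset with an EW-labeling has two simple properties: no interval of length two is a chain, and $|w_k|\ge W_k$ for all $k$. Theorem~\ref{thm:thick} shows that, in rank at least four, these two properties already imply the existence of a Whitney dual once the Whitney numbers exceed an absolute constant.

\subsection{Realizable and dualizable pairs}
Following \cite{GHQ}, a pair $(a,b)$ of sequences is \emph{Whitney-realizable} if some poset has $|w_k|=a_k$ and $W_k=b_k$ for all $k$. It is \emph{Whitney-dualizable} if both $(a,b)$ and $(b,a)$ are realizable. The problem of determining these pairs is raised in \cite{GHQ}. We solve it asymptotically. In fixed rank and for large $b$, both properties are equivalent, outside a negligible set of sequences $a$, to the inequalities $a_k\le b_ka_{k-1}$ (Theorem~\ref{thm:asymptotic}). We do not give an exact criterion, and we show that both exact problems are NP-hard (Theorem~\ref{thm:np}).

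\subsection{Organization of this article}
Section~\ref{sec:prelim} describes the elementary constructions used throughout. Section~\ref{sec:count} proves a general counting theorem, which Section~\ref{sec:operads} applies to operadic partition posets. Section~\ref{sec:thick} contains the existence theorem, and Section~\ref{sec:pairs} treats realizable and dualizable pairs. The last two sections do not depend on Sections~\ref{sec:count} and~\ref{sec:operads}.

\section{Building a poset one rank at a time}\label{sec:prelim}

\subsection{Conventions}
We refer to \cite[Chapter 3]{Stanley} for poset terminology. Our posets are finite and have a $\hat0$. \emph{Graded} means that all maximal chains have the same length. We write $P_k$ for the set of elements of rank $k$, and we put $\mu(x)=\mu(\hat0,x)$ and $\mu(S)=\sum_{x\in S}\mu(x)$. Thus $W_k=|P_k|$ and $w_k=\mu(P_k)$. We also put $s_k=w_0+\cdots+w_k$. The recursion $\mu(x)=-\sum_{y<x}\mu(y)$ gives, by induction on the rank,
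\begin{equation}\label{eq:crude}
\sum_{x\in P}|\mu(x)|\le\prod_{k\ge1}(1+W_k).
\end{equation}
An element of rank two that covers $j$ atoms has M\"obius value $j-1$. For $x$ of rank three,
\begin{equation}\label{eq:rank3}
\mu(x)=\#\{\text{atoms below }x\}-1-\sum_{y\lessdot x}\mu(y).
\end{equation}

\subsection{Elementary operations}
Let $S\subseteq P_k$ be nonempty, with $k\ge1$. The \emph{value} of $S$ is the M\"obius value of a new element covering exactly the elements of $S$. A set \emph{offers} an integer $t$ if one of its nonempty subsets has value $t$. We call $S$ \emph{dominating} if each element of $P_{k-1}$ lies below an element of $S$. Elements with the same lower covers are called \emph{copies}. The recursion for $\mu$ gives two rules.
\begin{enumerate}
\item[(V1)] In a graded poset, a dominating set $S\subseteq P_k$ has value $-s_{k-1}-\mu(S)$.
\item[(V2)] A set of $j$ copies, each of M\"obius value $v$, has value $-(j-1)v$. In particular, a singleton has value $0$.
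\end{enumerate}

We use three operations when constructing a poset of rank $r$. Attaching a \emph{tail} to $x\ne\hat0$ means adding a chain of new elements above $x$, up to rank $r$. \emph{Padding} rank $k\ge2$ of a graded poset means choosing a maximal chain $x_0\lessdot\cdots\lessdot x_r$ and adding an element that covers only $x_{k-1}$ and, if $k<r$, is covered only by $x_{k+1}$. In both cases the new elements have M\"obius value $0$ and the old values do not change. So a graded poset can have any $W_k$ with $2\le k\le r$ increased while all other Whitney numbers stay fixed. Finally, the \emph{wedge} of two graded posets of rank $r$ is their union with the least elements identified. Whitney numbers of positive rank add under this operation.

\section{Counting Whitney realizations}\label{sec:count}

In this section we count the graded posets with prescribed Whitney numbers, under growth conditions modeled on partition posets. We first prove the upper bound. The lower bound is then obtained rank by rank.

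\subsection{Admissible sequences and random diagrams}
For each large $n$ let $r=n-1$, and suppose that we are given integers $W_k>0$ and $w_k$ for $0\le k\le r$, with $W_0=w_0=1$ and $W_1=-w_1=m$.

\begin{definition}
These data are \emph{admissible} if the following hold as $n\to\infty$.
\begin{enumerate}
\item[(A1)] $m=\Theta(n^2)$, $w_2>0$, and $W_k\sim|w_k|\sim m^k/k!$ for $k=2,3,4$.
\item[(A2)] $W_k\le m^k$ and $|w_k|\le m^k$ for all $k$.
\item[(A3)] $\min_{5\le k<r}W_k=\Omega(n^{10})$ and $W_r\ge2$.
\end{enumerate}
\end{definition}

Fix admissible data and disjoint sets $X_k$ with $|X_k|=W_k$. A \emph{diagram} consists of a bipartite graph between $X_{k-1}$ and $X_k$, called \emph{layer} $k$, for each $2\le k\le r$. The only restriction is that each element of $X_{r-1}$ has a neighbor in $X_r$. The number of diagrams is
$$\mathcal N=(2^{W_r}-1)^{W_{r-1}}\prod_{k=2}^{r-1}2^{W_{k-1}W_k}.$$
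A diagram is a \emph{realization} if, with $\hat0$ adjoined below $X_1$, it is the Hasse diagram of a graded poset with the given Whitney numbers.

\begin{theorem}\label{thm:count}
For admissible data, the number of isomorphism classes of graded posets with Whitney numbers $w_k$ and $W_k$ is
$$\frac{\mathcal N}{W_1!\cdots W_r!}\,e^{-(\kappa+o(1))m^4}.$$
\end{theorem}

Throughout the proof $n$ is large, and probabilities refer to a uniformly random diagram, whose layers are independent. All estimates are uniform in $k$ and in the layers on which we condition. By (A2), each $W_k$ is $2^{O(n\log n)}$, and the product in \eqref{eq:crude} is $2^{O(n^2\log n)}$.

\subsection{The upper bound}
We use Hoeffding's inequality \cite{Hoeffding}: if $\zeta$ is the sum of a uniformly random subfamily of the real numbers $v_1,\dots,v_N$, then $\Pr(|\zeta-\EE\zeta|\ge t)\le2\exp(-2t^2/\sum v_i^2)$.

\begin{proposition}\label{prop:upperprob}
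A random diagram is a realization with probability at most $e^{-(\kappa-o(1))m^4}$.
\end{proposition}

\begin{proof}
Condition on layer $2$ being that of some realization. Then $0\le\mu(y)\le m$ on $X_2$ and $\mu(X_2)=w_2$. Let $\zeta$ be the sum of $\mu(y)$ over the edges $y\lessdot x$ of layer $3$. By \eqref{eq:rank3}, a realization has $\zeta\le mW_3+|w_3|=O(m^4)$. The function $t\mapsto\ln\frac{1+e^{-t}}2$ is convex and vanishes at $0$. Hence, for $\lambda=m^{-1/2}$,
$$\EE e^{-\lambda\zeta}=\prod_{y\in X_2}\Big(\frac{1+e^{-\lambda\mu(y)}}2\Big)^{W_3}\le\Big(\frac{1+e^{-\lambda m}}2\Big)^{W_3w_2/m}=2^{-(1/12+o(1))m^4}.$$
By Markov's inequality, layer $3$ can belong to a realization with probability at most $2^{-(1/12+o(1))m^4}$.

Now condition on such a layer $3$ as well. By \eqref{eq:rank3}, we have $(\mu(x)+w_2)(m-\mu(x))\ge0$ for $x\in X_3$. Summing gives
\begin{equation}\label{eq:squares}
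\sum_{x\in X_3}\mu(x)^2\le mw_2W_3+(m-w_2)w_3=(1+o(1))\frac{m^6}{12}.
\end{equation}
Let $\zeta'$ be the sum of $\mu(x)$ over the edges $x\lessdot z$ of layer $4$. The sum of $|\mu|$ over the ranks up to two is $O(m^2)$, so a realization has $|\zeta'|\le|w_4|+O(m^2W_4)=O(m^6)$. On the other hand, $|\EE\zeta'|=W_4|w_3|/2\sim m^7/288$. By Hoeffding's inequality, such a deviation has probability at most
$$2\exp\Big(-(1+o(1))\frac{2(m^7/288)^2}{(m^4/24)(m^6/12)}\Big)=e^{-(1/144+o(1))m^4}.$$
The two bounds multiply to the stated one.
\end{proof}

\begin{proposition}\label{prop:upper}
The upper bound in Theorem~\ref{thm:count} holds.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the product of the symmetric groups of $X_4,\dots,X_r$. The number of isomorphism classes is at most the number of $\Gamma$-orbits of realizations. By Burnside's lemma, this is at most
$$\frac{\mathcal N}{|\Gamma|}\Big(\Pr(\text{realization})+\sum_{1\ne\sigma\in\Gamma}\Pr(\sigma\text{ fixes the diagram})\Big).$$
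Since $W_1!W_2!W_3!=e^{o(m^4)}$, it is enough to show that the sum over $\sigma$ is $2^{-\Omega(n^9)}$.

Suppose that $\sigma$ moves $j_k$ points of $X_k$. The neighborhoods in $X_k$ of the points of $X_{k-1}$ are independent. The neighborhood of a fixed point is $\sigma$-invariant with probability at most $2^{-j_k/2}$. In an invariant layer, one neighborhood along a cycle of length $\ell\ge2$ determines the others, and this event has probability at most $(2^{W_k}-1)^{1-\ell}\le2^{-\ell j_k/4}$. So $\sigma$ fixes layer $k$ with probability at most $2^{-j_kW_{k-1}/4}$. Symmetrically, if $k+1<r$, it fixes layer $k+1$ with probability at most $2^{-j_kW_{k+1}/4}$.

Choose $k$ with $j_k$ largest. Use the first bound if $k\ge6$ and the second if $k=4,5$. By (A3), a permutation moving $j$ points in total fixes the diagram with probability $2^{-\Omega(n^9j)}$. There are at most $(\sum_kW_k)^j=2^{O(jn\log n)}$ such permutations, and summing over $j$ finishes the proof.
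\end{proof}

\subsection{Sums of independent random variables}
Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs, and let $Z_h=\varepsilon_1+\cdots+\varepsilon_h$. Stirling's formula gives
\begin{equation}\label{eq:walk}
\Pr(Z_h\ge j)\ge\exp\big(-O(j^2/h+\log h)\big)\qquad(h\ge2,\ 0\le j\le h/2).
\end{equation}

\begin{lemma}\label{lem:signs}
If at least $h$ of the real numbers $v_1,\dots,v_N$ satisfy $|v_i|\ge H>0$, then $\Pr(\sum\varepsilon_iv_i\ge jH)\ge\frac12\Pr(Z_h\ge j)$ for every $j\ge0$.
\end{lemma}

\begin{proof}
We may assume that $v_1,\dots,v_h\ge H$. Given that $Z_h=i\ge j$, we can generate the first $h$ signs by placing plus signs on a uniformly random $i$-set of positions and a uniformly random balanced pattern on the other positions. Those $i$ positions contribute at least $jH$, and the sum of all remaining terms is symmetric about $0$.
\end{proof}

The next lemma turns lower bounds on two tails into a lower bound for hitting a target.

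\begin{lemma}\label{lem:hit}
Let $d_1,\dots,d_N$ be independent random variables.
\begin{enumerate}
\item If $|d_i|\le T$ for all $i$ and $\zeta=\sum d_i$, then for every real $t$,
$$\Pr(|\zeta-t|\le T)\ge\Pr(\zeta\ge t)\Pr(\zeta\le t)/(N+1).$$
\item Suppose that each $d_i$ takes values in an interval $I$ of at least two integers, and takes each of them with probability at least $p$. Let $v_i$ be integers with $|v_i|\le2^L$ for all $i$ and $|v_i|=2^{i-1}$ for $1\le i\le L$, where $L\le N$. If $\zeta=\sum v_id_i$, then for every integer $t$,
$$\Pr(\zeta=t)\ge p^{L+1}\Pr(\zeta\ge t)\Pr(\zeta\le t)/N.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d'$ be an independent copy of $d=(d_1,\dots,d_N)$. Each vector
$$d^{(i)}=(d_1',\dots,d_i',d_{i+1},\dots,d_N),\qquad 0\le i\le N,$$
has the same distribution as $d$. Consider the event $\zeta(d)\ge t\ge\zeta(d')$.

In (1), consecutive numbers $\zeta(d^{(i)})$ differ by at most $2T$. So on this event one of them is within $T$ of $t$, and a union bound gives the claim.

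In (2), for $z\in I^N$ put $e_i=\min\{z_i,\max I-1\}$. Let $J(z)$ be the set of values of $\zeta$ obtained by letting coordinate $i$ range over $\{e_i,e_i+1\}$ for each $i\le L$. This is a set of $2^L$ consecutive integers containing $\zeta(z)$. Changing one coordinate of $z$ by one translates $J(z)$ by at most $2^L$. Move from $d$ to $d'$ in unit steps, one coordinate after another. The union of the sets $J(z)$ along the way is an interval, and on our event it contains $t$.

Let $E_i$ be the set of vectors for which $\zeta$ can be made equal to $t$ by changing only the coordinates $1,\dots,L$ and $i$ within $I$. We have shown that on our event $d^{(i)}\in E_i$ for some $i\ge1$. Conditioning on the other coordinates gives $\Pr(\zeta=t)\ge p^{L+1}\Pr(d\in E_i)$, and a union bound applies again.
\end{proof}

\subsection{The first three ranks}
We now describe the property that will be passed from each rank to the next. Let $\Phi$ be the standard normal distribution function, and put
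$$\epsilon=\Phi(-14),\qquad q=2^{-n^{3/2}}.$$
Let $H_3=w_2-m+1\sim m^2/2$, define $L_3$ by $2^{L_3-1}\le H_3<2^{L_3}$, and let
$$h_3=\Big\lfloor\frac{(W_3-L_3)(m-1)-(2^{L_3}-1)-w_3}{w_2}\Big\rfloor\sim\frac{m^2}3.$$
Let $H_4=m^3$, and for $4\le k<r$ put
$$u_k=\lfloor W_k/\sqrt n\rfloor,\qquad h_k=\lceil\epsilon u_k\rceil,\qquad H_{k+1}=H_k\sqrt{h_k}/4.$$
Then $H_5=\Theta(n^{39/4})$. For $k\ge5$ the ratio $H_{k+1}/H_k$ is $\Omega(n^{19/4})$, so it exceeds $m^2\sqrt n$. It follows that
\begin{equation}\label{eq:growth}
\frac{m^{2k-1}}{H_k}=O(n^{33/4})\ \ (k\ge5),\qquad H_k\ge m^{k-1}\ \ (k\ge4),\qquad H_{r-1}\ge m^{2r}.
\end{equation}

\begin{definition}
Let $3\le k<r$. A graded poset with ranks $\{\hat0\},X_1,\dots,X_k$ and Whitney numbers $w_0,\dots,w_k$ is \emph{flexible} if the following hold.
\begin{enumerate}
\item[(F1)] Each element of $X_{k-1}$ has at least $m^2/4$ upper covers.
\item[(F2)] For some $L\ge1$, the function $|\mu|$ on $X_k$ is at most $2^L$ and takes each of the values $1,2,4,\dots,2^{L-1}$.
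\item[(F3)] At least $h_k$ elements of $X_k$ satisfy $|\mu|\ge H_k$.
\end{enumerate}
\end{definition}

By \eqref{eq:crude}, the number $L$ in (F2) is always $O(n^2\log n)$.

\begin{proposition}\label{prop:start}
Layers $2$ and $3$ form a flexible poset with probability at least $2^{-(1/12+o(1))m^4}$.
\end{proposition}

\begin{proof}
Put $M=m-1$, and write $w_2=pM+u$ with $M\le u<2M$. Split $u$ into the longest possible list $1,2,4,\dots$ and, if necessary, one remainder. These parts lie in $[1,M]$, and their subset sums give every integer in $[0,u]$. Together with $p$ parts equal to $M$, we obtain $(1/2+o(1))m$ numbers whose subset sums are the integers in $[0,w_2]$.

Fix one layer $2$ in which the elements of a set $K\subseteq X_2$ have these numbers as their M\"obius values, each element of $X_2\setminus K$ covers a single atom, and each atom is covered by at least $m/3$ elements of $X_2\setminus K$. This layer has probability $2^{-O(m^3)}$.

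Next expose the edges between $X_2\setminus K$ and $X_3$. With probability $1-o(1)$, they place every element of $X_3$ above all atoms, and they give every element of $X_2\setminus K$ at least $m^2/4$ upper covers. By \eqref{eq:rank3}, the edges between $K$ and $x\in X_3$ can then be chosen so that $\mu(x)$ is any integer in $[-H_3,M]$.

Give $L_3$ elements the values $-1,-2,\dots,-2^{L_3-1}$, give $h_3$ elements the value $-H_3$, and give all but one of the others the value $M$. By the definition of $h_3$, a value in $[-H_3,M]$ for the last element makes the total equal to $w_3$. The elements of value $-H_3$ cover all of $K$, so (F1)--(F3) hold. The chosen graph between $K$ and $X_3$ has probability $2^{-|K|W_3}=2^{-(1/12+o(1))m^4}$.
\end{proof}

\subsection{The middle ranks}

\begin{proposition}\label{prop:middle}
Let $4\le k<r$. A random layer $k$ extends a given flexible poset of rank $k-1$ to a flexible poset with probability at least $e^{-(1/144+o(1))m^4}$ if $k=4$, and at least $e^{-O(n^{13/2})}$ if $k\ge5$.
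\end{proposition}

\begin{proof}
The sets $S_x$ of lower neighbors of the elements $x\in X_k$ are independent uniform subsets of $X_{k-1}$. For such a random set $S$ put
$$\xi(S)=\tfrac12w_{k-1}-\mu(S),\qquad c=-s_{k-2}-\tfrac12w_{k-1}.$$
By (V1), a dominating set has value $c+\xi(S)$. By (A2) and \eqref{eq:growth}, we have $|c|\le m^{k-1}\le H_k$. The variable $\xi$ has the form $\sum_y\varepsilon_y\mu(y)/2$, and it changes sign when $S$ is replaced by its complement.

If $k=4$, then (F3) and \eqref{eq:squares} show that the variance of $\xi$ is asymptotic to $\sigma^2$, where $\sigma=m^3/\sqrt{48}$. Each summand is $O(m^2)=o(\sigma)$, so $\xi/\sigma$ is asymptotically standard normal by the central limit theorem. Since $2H_4<14\sigma$, we obtain
\begin{equation}\label{eq:spread}
\Pr(\xi\ge2H_k)\ge\epsilon.
\end{equation}
For $k\ge5$, the same inequality follows from (F3) and Lemma~\ref{lem:signs} with $h=h_{k-1}$ and $j=\sqrt h$.

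Let $T$ be the largest number with $\Pr(|\xi|\ge T)\ge q$. Then $\Pr(|\xi|>T)<q$, and $T\ge2H_k\ge2|c|$ by \eqref{eq:spread}. Define $L'$ by $2^{L'-1}\le|c|+T<2^{L'}$, so that $L'=O(n^2\log n)$. Partition $X_k$ into sets $A,U,U',F$ with
$$|A|=L'+10,\qquad|U|=|U'|=u_k,\qquad|F|\sim W_k.$$
The set $U$ will secure (F1) and (F3), and the sets $U'$ and $F$ will bring the M\"obius sum close to $w_k$. The set $A$ will secure (F2) and remove the remaining error.

\emph{Step 1: prescribing one value.} Let $v$ be an integer with $|v-c|\le T$. Both $\Pr(c+\xi\ge v)$ and $\Pr(c+\xi\le v)$ are at least $q/2$. By (F2), Lemma~\ref{lem:hit}(2) applies to $\mu(S)$ with $I=\{0,1\}$, and it gives $\Pr(c+\xi=v)\ge2^{-O(n^2\log n)}$. By (F1), the set $S$ fails to be dominating with probability at most $W_{k-2}2^{-m^2/4}=2^{-\Omega(n^4)}$. Hence $S$ is dominating and has value $v$ with probability at least $2^{-O(n^2\log n)}$.

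\emph{Step 2: the elements outside $A$.} Call $S$ \emph{good} if $|\xi(S)|\le T$ and both $S$ and its complement are dominating. This fails with probability at most $2q$. So with probability $1-o(1)$ all sets $S_x$ with $x\notin A$ are good, and we condition on this event. The variables $\xi(S_x)$ remain independent, identically distributed, and symmetric. Each has absolute value at least $2H_k$ with probability at least $3\epsilon/2$. Write $\xi_V=\sum_{x\in V}\xi(S_x)$, and put
$$t_0=w_k-(W_k-|A|)c,\qquad\pi=\Pr(\xi_F\ge|t_0|).$$

With probability $1-o(1)$, the elements of $U$ alone ensure (F1) and (F3). For (F1) this follows from Hoeffding's inequality and a union bound, applied before conditioning, because $u_k=\Omega(n^{15/2})$. For (F3) it is the law of large numbers. Let $\theta$ be a median of $|\xi_U|$. With probability at least $1/2-o(1)$, these two properties hold and $|\xi_U|\le\theta$.

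Fix such an outcome on $U$, and let $t=t_0-\xi_U$. Since $\Pr(\xi_{U'}\ge\theta)\ge1/4$, we have $\Pr(\xi_{U'}+\xi_F\ge|t|)\ge\pi/4$. By symmetry, both tails of $\xi_{U'}+\xi_F$ at $t$ have probability at least $\pi/4$, and one has probability at least $1/2$. Now apply Lemma~\ref{lem:hit}(1). Altogether, with probability at least $\pi/(20W_k)$, properties (F1) and (F3) hold and
$$|\mu(X_k\setminus A)-w_k|\le T.$$

\emph{Step 3: the elements of $A$.} Choose $\eta=\pm1$ with $c=\eta|c|$. Prescribe the values $\eta2^i$, for $0\le i<L'$, on $L'$ elements of $A$. These values lie within $T$ of $c$, and their sum has absolute value less than $2^{L'}\le3T$. The total is now within $4T$ of $w_k$. Every integer in $[-T/2,T/2]$ lies within $T$ of $c$, so we can prescribe such values on the last ten elements to make the total exactly $w_k$. By Step 1, all these prescriptions are met with probability at least $2^{-O(n^4\log^2n)}$. Every M\"obius value on $X_k$ then has absolute value at most $|c|+T<2^{L'}$, so (F2) holds and the poset is flexible.

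\emph{Step 4: estimating $\pi$.} We have shown that the desired probability is at least $\pi\,2^{-O(n^4\log^2n)}$. Suppose first that $k\ge5$. With probability $1-o(1)$, at least $h=\lceil\epsilon|F|\rceil=\Omega(n^{10})$ terms of $\xi_F$ have absolute value at least $2H_k$. Condition on the absolute values of all terms, and apply Lemma~\ref{lem:signs} with
$$j=\frac{|t_0|}{2H_k}\le\frac{m^{2k-1}}{H_k}=O(n^{33/4}).$$
Then \eqref{eq:walk} gives $\pi\ge e^{-O(n^{13/2})}$.

For $k=4$ we use the standard block argument of large deviation theory. Here $|t_0|/|F|\sim m^3/12=\sigma/\sqrt3$. Fix $\alpha>1/\sqrt3$ and a positive integer $b$. Split $F$ into blocks of size $b$ and a smaller remainder. For large $n$ we have $\xi_F\ge|t_0|$ whenever each block has sum at least $b\alpha\sigma$ and the remainder has nonnegative sum. By asymptotic normality,
$$\pi\ge\tfrac12\big(\Phi(-\alpha\sqrt b)-o(1)\big)^{|F|/b}.$$
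As $b\to\infty$ we have $b^{-1}\ln\Phi(-\alpha\sqrt b)\to-\alpha^2/2$. Since $b$ and $\alpha$ were arbitrary, $\pi\ge e^{-(1/6+o(1))W_4}=e^{-(1/144+o(1))m^4}$.
\end{proof}

\subsection{The top rank}
The top rank may have as few as two elements, so it needs a separate argument.

\begin{proposition}\label{prop:top}
A random layer $r$ completes a given flexible poset of rank $r-1$ to a realization with probability at least $2^{-O(n^{7/2}\log n)}$.
\end{proposition}

\begin{proof}
The elements $y\in X_{r-1}$ choose independent uniform nonempty subsets of $X_r$. Let $d_y$ be the size of the set chosen by $y$, and put
$$\zeta=\sum_y\mu(y)d_y,\qquad t=-w_r-W_rs_{r-2}.$$
By (V1), we obtain a realization if $\zeta=t$ and every element of $X_r$ covers a dominating set. By (F1), the second condition fails with probability at most $W_rW_{r-2}2^{-m^2/4}=2^{-\Omega(n^4)}$. It remains to bound $\Pr(\zeta=t)$.

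Let $I$ be the set of values that $d_y$ takes with probability at least $q$. It is an interval, by the unimodality of the binomial coefficients. Its complement has probability at most $W_rq$, and no single value has probability above $2/3$, so $|I|\ge2$. With probability $1-o(1)$ all $d_y$ lie in $I$, and we condition on this event. Each value in $I$ now has probability between $q$ and $3/4$.

By (A2), we have $|\EE(\zeta-t)|\le2m^{2r-1}$. By (F3) and \eqref{eq:growth}, some $y$ has $|\mu(y)|\ge m^{2r}$. When the other sizes are fixed, at most one value of $d_y$ gives $|\zeta-t|<m^{2r}/2$. Hence $\EE|\zeta-t|\ge m^{2r}/8$. It follows that the positive and negative parts of $\zeta-t$ both have expectation at least $1$. Since $|\zeta-t|\le2^{O(n^2\log n)}$ by \eqref{eq:crude}, both tails of $\zeta$ at $t$ have probability at least $2^{-O(n^2\log n)}$. Lemma~\ref{lem:hit}(2), with $p=q$, now gives $\Pr(\zeta=t)\ge2^{-O(n^{7/2}\log n)}$.
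\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bound is Proposition~\ref{prop:upper}. By Propositions~\ref{prop:start}, \ref{prop:middle}, and~\ref{prop:top}, a random diagram is a realization with probability at least
$$\exp\big(-(\kappa+o(1))m^4-O(n^{15/2})\big)=e^{-(\kappa+o(1))m^4}.$$
Each isomorphism class contains at most $W_1!\cdots W_r!$ realizations, which gives the lower bound.
\end{proof}

\section{Operadic partition posets}\label{sec:operads}

\subsection{Whitney numbers of operadic posets}
Let $\P$ be a set operad with $\P(0)=\emptyset$ and $|\P(1)|=1$, generated by a finite nonempty set $\P(2)$. It is \emph{basic-set} if the map $\nu\mapsto\nu(\nu_1,\dots,\nu_t)$ is injective for all $\nu_1,\dots,\nu_t$. If moreover its linearization over $\mathbb Q$ is quadratic and Koszul, we call $\P$ a \emph{binary Koszul basic-set operad}. We assume this for the rest of the section, and we write $\P^!$ for the Koszul dual operad.

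An element of $\Pi_n^{\P}$ is a partition of $[n]$ together with an operation of $\P$ on each block. One moves up by merging two blocks with an element of $\P(2)$. Vallette \cite[Theorem 9]{Vallette}, who uses the opposite order, proved that the maximal intervals are Cohen--Macaulay and that their top Betti numbers add up to $\dim\P^!(n)$. Every lower interval is a product of maximal intervals, one for each block. Therefore
\begin{equation}\label{eq:operadic}
W_k(\Pi_n^{\P})=\sum_{\pi}\prod_{B\in\pi}|\P(|B|)|,\qquad(-1)^kw_k(\Pi_n^{\P})=\sum_{\pi}\prod_{B\in\pi}\dim\P^!(|B|),
\end{equation}
where $\pi$ ranges over the partitions of $[n]$ into $n-k$ blocks.

A Whitney dual must have $\dim\P^!(n)$ maximal elements, and (A3) asks for at least two. The following lemma excludes the remaining case.

\begin{lemma}\label{lem:dimone}
If $\P^!(N)\ne0$ for all $N\ge1$, then $\dim\P^!(n)\ge2$ for all $n\ge4$.
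\end{lemma}

\begin{proof}
The operad $\P^!$ has generators $\gamma^*$ for $\gamma\in\P(2)$, and $\gamma^*$ is antisymmetric when $\gamma$ is symmetric. The \emph{type} of a tree monomial in the $\gamma^*$ is the element of $\P$ obtained by deleting the stars and composing. The relations of $\P$ are spanned by differences of monomials with the same composite. So their orthogonal complement is homogeneous for the type, and proportional nonzero monomials in $\P^!$ have the same type.

Suppose that $\dim\P^!(n)=1$ with $n\ge4$. All transpositions act on $\P^!(n)$ by one sign $\delta$. This gives an exchange rule: if $n$ subtrees hang from a connected set of $n-1$ internal vertices of a monomial, then exchanging two of them multiplies the monomial by $\delta$.

Nonzero monomials of large arity contain long paths, and their submonomials are nonzero. So there is a nonzero comb with internal vertices $v_1,\dots,v_{2n-1}$, listed from the root. Let $C$ be its subtree at $v_{n+1}$, a comb with $n$ leaves. Use $\{v_2,\dots,v_n\}$ to exchange $C$ with the leaf at $v_2$, and then use $\{v_1,\dots,v_{n-1}\}$ to exchange it with the leaf at $v_1$. Both subtrees of the root now have $n$ leaves. Since $\dim\P^!(n)=1$, we conclude that
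$$U=\gamma^*\big(C(x_1,\dots,x_n),C(y_1,\dots,y_n)\big)\ne0$$
for some $\gamma$. Here the leaves of $C$ are listed from its root.

By the exchange rule, $(x_1\,y_1)$ and the transpositions among the $x_i$ or among the $y_i$ all act on $U$ by $\delta$. They generate $\sym_{2n}$, so every transposition acts on $U$ by $\delta$. Exchanging the two subtrees of the root therefore gives $\delta^nU$. Comparing types and using the basic-set property, we see that $\gamma$ is symmetric. Thus $\gamma^*$ is antisymmetric, so $\delta^n=-1$ and $\delta=-1$.

Finally, use the root and the first $n-2$ internal vertices of the left comb to exchange $x_1$ with the subtree on $x_{n-1},x_n$. Do the same on the right. In the resulting monomial $U'=\pm U$, these two small subtrees hang from the children of the root. As $n\ge4$, they hang from a connected set of $n-1$ internal vertices, so exchanging them gives $-U'$. But this exchange is also the action of the even permutation $(x_{n-1}\,y_{n-1})(x_n\,y_n)$, which fixes $U'$. Hence $U'=0$, a contradiction.
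\end{proof}

\subsection{Whitney duals and Whitney twins}

\begin{theorem}\label{thm:operad}
Let $\P$ be a binary Koszul basic-set operad. For all sufficiently large $n$, the poset $\Pi_n^{\P}$ has a Whitney dual if and only if $\P^!(n)\ne0$. In that case, with $a_k=|w_k(\Pi_n^{\P})|$ and $m=|\P(2)|\binom n2$, the number of its Whitney duals up to isomorphism is
$$(1-2^{-a_{n-1}})^{a_{n-2}}\;\frac{2^{a_1a_2+\cdots+a_{n-2}a_{n-1}}}{a_1!\cdots a_{n-1}!}\;e^{-(\kappa+o(1))m^4}.$$
\end{theorem}

\begin{proof}
Suppose that $\P^!(N)=0$ for some $N\ge1$. Since $\P^!$ is generated in arity two, $\P^!(n)=0$ for all $n\ge N$, and so $a_{n-1}=0$. As observed in \cite[Section 2]{GH}, there is then no dual, because a dual would have $W_{n-1}=0$ and $w_{n-1}\ne0$.

Otherwise, let $b_k=W_k(\Pi_n^{\P})$. The duals are the graded posets with $W_k=a_k$ and $w_k=\pm b_k$, where necessarily $w_0,w_2>0>w_1$. We check that all such data are admissible.

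For fixed $k$, about $\binom n2^k/k!$ of the partitions in \eqref{eq:operadic} have $k$ blocks of size two. There are $O(n^{2k-1})$ others, and their weights are bounded. Since $\dim\P^!(2)=|\P(2)|$, this gives (A1).

Each element of $\Pi_n^{\P}$ has at most $m$ upper covers, so at most $m^k$ saturated chains of length $k$ start at $\hat0$. By the Cohen--Macaulay property, $|\mu(x)|$ is a top Betti number, and so it is at most the number of maximal chains of $[\hat0,x]$. This gives (A2).

By \eqref{eq:operadic}, both $a_k$ and $b_k$ are at least the Stirling number $S(n,n-k)$. The Stirling numbers are unimodal in $k$ \cite{Harper}. So for $5\le k\le n-2$ they are at least $\min\{S(n,n-5),S(n,2)\}=\Omega(n^{10})$. Together with Lemma~\ref{lem:dimone}, this gives (A3).

Theorem~\ref{thm:count} applies however the signs are chosen for each $n$, so it holds uniformly in the signs. There are at most $2^n=e^{o(m^4)}$ choices, and we sum over them.
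\end{proof}

\begin{corollary}\label{cor:pointed}
Let $a_k$ and $b_k$ be as in \eqref{eq:ab}. The number of isomorphism classes of Whitney duals of $\Pi_n^\bullet$ and $\Pi_n^w$ is given by \eqref{eq:main}. The number of isomorphism classes of their Whitney twins is given by \eqref{eq:main} with $b_k$ in place of $a_k$.
\end{corollary}

\begin{proof}
Here $m=n(n-1)$, so $m^4\sim n^8$. For the duals we have $(1-2^{-a_{n-1}})^{a_{n-2}}\to1$, and Theorem~\ref{thm:operad} applies. For the twins, the data $W_k=b_k$ and $w_k=(-1)^ka_k$ are admissible by the same proof, since $b_{n-1}=n$. As $b_{n-2}=\binom n22^{n-2}$, we have $(1-2^{-b_{n-1}})^{b_{n-2}}=e^{-O(n^2)}$, and Theorem~\ref{thm:count} gives the claim.
\end{proof}

\begin{remark}
We have $a_{n-1-j}\le n^{n-1}/j!$, with asymptotic equality for fixed $j$. So the binary logarithm of \eqref{eq:main} is asymptotic to
$$n^{2n-2}\sum_{j\ge0}\frac1{j!\,(j+1)!}=(1.590\ldots)\,n^{2n-2}.$$
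\end{remark}

\section{Whitney duals of thick posets}\label{sec:thick}

A graded poset is \emph{thick} if none of its intervals of length two is a chain. We recall why this notion is relevant. For an EW-labeling, $(-1)^k\mu(x)$ counts the ascent-free maximal chains of $[\hat0,x]$ when $x\in P_k$. Moreover, each interval of length two has an increasing chain and another chain with the same two labels switched \cite{GH}. So the poset is thick. Repeatedly switching ascents produces an ascent-free chain in each interval, so we also have $|w_k|\ge W_k$. In this section we construct Whitney duals from these two properties.

\subsection{Prescribing the Whitney numbers}
The main constraint is that every element below the top rank must be covered, which lets each rank affect the next. We cancel this effect by using two chains with opposite M\"obius values.

\begin{lemma}\label{lem:twochains}
For any integers $t_3,\dots,t_r$ there is a graded poset of rank $r$ with $W_1=32$, $W_2=63$, and $w_2=31$, and with $w_k=t_k$ and $W_k\le66+|t_k|/10$ for $3\le k\le r$.
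\end{lemma}

\begin{proof}
Take $32$ atoms. Give each its own upper cover, and add $31$ copies that cover two fixed atoms. Let $B_2$ be the set of these $63$ elements. It offers every integer in $[-30,30]$, and $s_2=0$.

For $k\ge3$, we define sets $A_k$ and $B_k$ of new elements that cover subsets of $B_{k-1}$. The set $A_k$ has $\lceil2|t_k|/30\rceil$ elements with total M\"obius value $2t_k$. The set $B_k$ has $\lceil|t_k|/30\rceil$ elements with total value $-t_k$, together with $31$ copies of value $1$ and $31$ copies of value $-1$. By (V2), $B_k$ again offers every integer in $[-30,30]$, so the construction can continue.

Add two more elements $g_k$ and $g_k'$ in each rank $k\ge3$. Both $g_3$ and $g_3'$ cover $B_2$, so they have M\"obius value $0$. For $k\ge4$, let $g_k$ cover $\{g_{k-1}\}\cup A_{k-1}\cup B_{k-1}$, and let $g_k'$ cover $\{g_{k-1}'\}\cup B_{k-1}$. The resulting poset is graded. The elements strictly below $g_k$ form the disjoint union of $[\hat0,g_{k-1}]$, $A_{k-1}$, and $B_{k-1}$. Hence $\mu(g_k)=-t_{k-1}$, and similarly $\mu(g_k')=t_{k-1}$. Thus $w_k=t_k$, and counting the elements gives the bound on $W_k$.
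\end{proof}

\begin{proposition}\label{prop:signed}
Let $r\ge4$. For $1\le k\le r$, let $W_k\ge1000$ and $w_k$ be integers with $|w_k|\le W_k$ and $w_1=-W_1$. Suppose that
$$w_2\ge31,\qquad2W_1\le W_2+w_2,\qquad W_1-W_3\le w_2\le W_1W_3/2.$$
Then some graded poset of rank $r$ has these Whitney numbers.
\end{proposition}

\begin{proof}
Put $M=W_1-33$, and write $w_2-31=pM+e$ with $0\le e<M$. We first build a graded poset $Y$ of rank $r$ with $M+1$ atoms, $w_2(Y)=pM+e$, and $W_2(Y)\le W_2-63$. Its second rank contains an element $y_0$ covering $e+1$ atoms and $p$ \emph{full} elements, each covering all atoms.

If $p=0$, give each of the $M-e$ uncovered atoms its own upper cover. Then $W_2(Y)=W_1-w_2-1<W_2-W_1$. Add one element covering all of rank two, and attach a tail to it. This gives $w_3(Y)=M-e=W_1-w_2-2\in[0,W_3]$.

If $p=1$ or $p=2$, attach tails to $y_0$ and to the full elements.

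If $p\ge3$, write $p=2v+1+i$ with $i\in\{0,1\}$. Give every atom its own additional upper cover, and let $D$ be the set of these covers. Then $W_2(Y)=p+M+2\le pM-32\le W_2-63$. Attach tails to $y_0$ and to $i$ full elements. In rank three, add
\begin{itemize}
\item two copies covering $v+1$ of the other full elements, each of value $-vM$;
\item one upper cover for each of the last $v$ full elements, each of value $0$;
\item $2v$ elements covering $D$, each of value $M$.
\end{itemize}
These $3v+2$ values add up to $0$. In rank four, add one element covering these $3v+2$ elements. Its M\"obius value is $-(1-(M+1)+(2v+1)M)=-2vM$. Add also two elements covering the two copies, each of value $vM$, and attach tails to all three. Since $p\le w_2/M\le\frac{500}{967}W_3$, we have $W_3(Y)\le\frac32(p+1)\le0.8\,W_3$.

In every case $W_k(Y)\le5$ and $w_k(Y)=0$ for $k\ge4$. If $p\ge1$, then also $w_3(Y)=0$. Form the wedge of $Y$ with the poset of Lemma~\ref{lem:twochains} for $t_k=w_k-w_k(Y)$. It has the required numbers $w_k$. Its third rank has at most $67+0.2\,W_3$ elements if $p=0$, and at most $66+0.9\,W_3$ elements otherwise. For $k\ge4$, its rank $k$ has at most $71+0.1\,W_k$ elements. So no rank is too large, and padding finishes the construction.
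\end{proof}

\subsection{The existence theorem}

\begin{theorem}\label{thm:thick}
Let $P$ be a thick graded poset of rank $r\ge4$ with $W_2(P)>30$. If $|w_k(P)|\ge\max\{W_k(P),1000\}$ for $1\le k\le r$, then $P$ has a Whitney dual.
\end{theorem}

\begin{proof}
Write $a_k=|w_k(P)|$, $b_k=W_k(P)$, and $m=a_1=b_1$. We apply Proposition~\ref{prop:signed} with $W_k=a_k$ and $w_k=(-1)^kb_k$, so there are three inequalities to check. Since $P$ is thick and $r\ge4$, each element of rank one or two has at least two upper covers. There are $a_2+b_2$ cover relations between these two ranks, so $2m\le a_2+b_2$.

Let $x\in P_3$ lie above $\alpha$ atoms. By \eqref{eq:rank3}, we have $-\mu(x)=1-\alpha+\sum_{y\lessdot x}\mu(y)$. Thickness gives $\mu(y)\ge1$ and $2\alpha\le\sum_{y\lessdot x}(\mu(y)+1)$. Also $\alpha\le m$. Hence
$$-\mu(x)\ge1+\frac12\sum_{y\lessdot x}(\mu(y)-1)\qquad\text{and}\qquad-\mu(x)\ge1-m+\sum_{y\lessdot x}\mu(y).$$
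When we sum over $x$, each $y\in P_2$ occurs at least twice. We obtain $a_3\ge b_3+a_2-b_2$ and $a_3\ge2a_2-(m-1)b_3$. The first inequality gives $m-b_2\le(a_2-b_2)/2\le a_3$. The second gives $2b_2\le2a_2\le ma_3$.
\end{proof}

\begin{remark}
We have not optimized the constants, but the size hypothesis cannot simply be deleted. Take the disjoint union of two posets: the ordinal sum of antichains of sizes $3,3,2$, and the poset of nonempty faces of a triangulated closed surface of Euler characteristic $-3$. Adjoin $\hat0$ and $\hat1$. The result is thick, satisfies $|w_k|\ge W_k$, has $\mu(\hat1)=5-3-1=1$, and has an odd number of elements. A dual would have a greatest element, so its numbers $w_k$ would add up to $0$. This is impossible by parity. The same obstruction is used in \cite[Section 2]{GH}.

Thickness cannot be deleted either. Let $N=1000$. Take $m$ atoms, each with one upper cover, and $N$ elements in each of the ranks $2,3,4$, with all possible relations between these three ranks. The other hypotheses hold for large $m$. A dual $Q$ would have exactly $m$ cover relations between ranks one and two, so each of its atoms would have one upper cover. Then \eqref{eq:rank3} gives $N=|w_3(Q)|\ge W_2(Q)-W_3(Q)=m-N^2$, which fails for large $m$.
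\end{remark}

\section{Whitney-realizable and dualizable pairs}\label{sec:pairs}

In this section $a=(a_0,\dots,a_r)$ and $b=(b_0,\dots,b_r)$ are integer sequences with $a_k\ge0$, $b_k>0$, $a_0=b_0=1$, and $a_1=b_1$. The Whitney numbers of every graded poset of rank $r$ have this form.

\subsection{Pairs of fixed rank}
Put $\beta_k=a_k-a_{k-1}+\cdots+(-1)^ka_0$.

\begin{proposition}\label{prop:beta}
If $\beta_1\ge1$ and $1\le\beta_k\le(b_k-r)\beta_{k-1}$ for $2\le k\le r$, then $(a,b)$ is Whitney-realizable.
\end{proposition}

\begin{proof}
We prove a stronger statement by induction on $k\le r$. For every set $V$ of at most $r-k$ integers in $[0,\beta_k]$, there is a graded poset of rank $k$ with $w_j=(-1)^ja_j$ and $W_j=b_j$ for $j\le k$, whose top rank offers $(-1)^{k+1}v$ for all $v\in V$. For $k=1$ this holds because a set of $v+1$ atoms has value $v$.

Let $k\ge2$. Cut the segment $[0,\beta_k]$ at the points of $V$. Cut each resulting segment into pieces of length $\beta_{k-1}$ and at most one shorter piece. There are at most $r-k+1$ short pieces, and so at most $b_k-1$ pieces in all. Apply the induction hypothesis to the set of lengths of the short pieces. The entire rank $k-1$ of the resulting poset has value $(-1)^k\beta_{k-1}$. We can therefore add one element of M\"obius value $(-1)^k\ell$ for each piece of length $\ell$, and one further element $g$ covering all of rank $k-1$. Pad rank $k$ to size $b_k$.

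Now $w_k=(-1)^k(\beta_k+\beta_{k-1})=(-1)^ka_k$. For $v\in V$, the element $g$ and the elements belonging to the pieces of $[0,v]$ form a set of value $(-1)^{k+1}v$.
\end{proof}

Let $\mathcal R(b)$ and $\mathcal D(b)$ be the sets of sequences $a$ for which $(a,b)$ is Whitney-realizable and Whitney-dualizable, respectively. Let $\mathcal S(b)$ be the set of $a$ with $a_k\le b_ka_{k-1}$ for $2\le k\le r$.

\begin{theorem}\label{thm:asymptotic}
Fix $r\ge2$, and let $\min\{b_1,\dots,b_r\}\to\infty$. Then $\mathcal R(b)$ and $\mathcal D(b)$ each differ from $\mathcal S(b)$ in $o(|\mathcal S(b)|)$ elements, and
$$|\mathcal R(b)|\sim|\mathcal D(b)|\sim|\mathcal S(b)|\sim\frac1{(r-1)!}\prod_{k=2}^r(b_1\cdots b_k).$$
In particular, almost every realizable pair is dualizable.
\end{theorem}

\begin{proof}
Put $p_k=a_k/(b_1\cdots b_k)$. In these coordinates, $\mathcal S(b)$ is the set of points of a fine grid that lie in the simplex $1=p_1\ge p_2\ge\cdots\ge p_r\ge0$, whose volume is $1/(r-1)!$. It suffices to show two things: $\mathcal R(b)$ lies within distance $o(1)$ of the simplex, and $\mathcal D(b)$ eventually contains all grid points of any compact subset of its interior.

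Suppose that $P$ realizes $(a,b)$, and let $f_k$ count the saturated chains of length $k$ that start at $\hat0$. By Hall's theorem \cite[Proposition 3.8.5]{Stanley}, $\mu(x)$ is the sum of $(-1)^{\ell}$ over all chains $\hat0=x_0<\cdots<x_\ell=x$. Only $o(b_1\cdots b_k)$ chains ending in rank $k$ skip a rank, so $a_k=f_k+o(b_1\cdots b_k)$. Since $f_k\le b_kf_{k-1}$, we get $p_k\le p_{k-1}+o(1)$.

Conversely, fix $\delta>0$, and suppose that $\delta\le p_k\le p_{k-1}-\delta$ for $2\le k\le r$. Then $\beta_k=(p_k+o(1))b_1\cdots b_k$, so Proposition~\ref{prop:beta} eventually shows that $(a,b)$ is realizable. To realize $(b,a)$, start with $b_1$ atoms. For each $k\ge2$, add $b_k$ copies covering two of the elements of rank $k-1$. By (V2), they have M\"obius value $(-1)^k$. Then attach a tail to each of these elements and to each atom. Rank $k\ge2$ now has $b_1+\cdots+b_k$ elements. This is eventually at most $\delta b_1\cdots b_k\le a_k$, and we finish by padding.
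\end{proof}

\subsection{Pairs of unbounded rank}
When the rank may grow, the obstruction from \cite[Section 2]{GH} for posets with a greatest element becomes computationally hard to test.

\begin{theorem}\label{thm:np}
For pairs of sequences written in binary, deciding Whitney-realizability is NP-hard. Deciding Whitney-dualizability is NP-hard even for pairs known to be Whitney-realizable.
\end{theorem}

\begin{proof}
Given positive integers $x_1,\dots,x_t$, it is NP-complete to decide whether $\pm x_1\pm\cdots\pm x_t=0$ for some choice of signs \cite{Karp}. Let $N=1000$, and put
\begin{align*}
a&=(1,\,N,\,N,\,N+1,\,10Nx_1,\dots,10Nx_t,\,1),\\
b&=(1,\,N,\,N,\,N+1,\,10Nx_1,\dots,10Nx_t,\,N).
\end{align*}
The pair $(a,b)$ is realizable by Proposition~\ref{prop:signed}. Both claims follow once we show that $(b,a)$ is realizable exactly when suitable signs exist.

A poset realizing $(b,a)$ has a greatest element, so some signed sum of the entries of $b$ is $0$. The five entries not involving the $x_i$ add up to $4N+2<10N$. Hence the corresponding signed sum of the $x_i$ is $0$.

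Conversely, suppose that $\sum\varepsilon_ix_i=0$ with $\varepsilon_i=\pm1$. Proposition~\ref{prop:signed} gives a graded poset of rank $t+3$ with rank sizes $a_0,\dots,a_{t+3}$ and Whitney numbers of the first kind
$$1,\ -N,\ N,\ -(N+1),\ 10N\varepsilon_1x_1,\ \dots,\ 10N\varepsilon_tx_t.$$
Their sum is $-N$. A greatest element adjoined to this poset has M\"obius value $N$, so the enlarged poset realizes $(b,a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKL} C. Benedetti, A. Dochtermann, K. Knauer, and Y. Li, \emph{Shellability of the quotient order on lattice path matroids}, arXiv:2504.07306.

\bibitem{GH} R. S. Gonz\'alez D'Le\'on and J. Hallam, \emph{The Whitney duals of a graded poset}, J. Combin. Theory Ser. A \textbf{177} (2021), 105301. Section numbers refer to arXiv:1803.03151.

\bibitem{GHQ} R. S. Gonz\'alez D'Le\'on, J. Hallam, and Y. A. Quiceno D., \emph{Whitney twins, Whitney duals, and operadic partition posets}, Algebr. Comb. \textbf{8} (2025), no.~6, 1567--1602; arXiv:2307.07480.

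\bibitem{GW} R. S. Gonz\'alez D'Le\'on and M. L. Wachs, \emph{On the (co)homology of the poset of weighted partitions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6779--6818.

\bibitem{Harper} L. H. Harper, \emph{Stirling behavior is asymptotically normal}, Ann. Math. Statist. \textbf{38} (1967), 410--414.

\bibitem{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Karp} R. M. Karp, \emph{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, New York, 1972, 85--103.

\bibitem{Klarner} D. A. Klarner, \emph{The number of graded partially ordered sets}, J. Combin. Theory \textbf{6} (1969), 12--19.

\bibitem{KR} D. J. Kleitman and B. L. Rothschild, \emph{Asymptotic enumeration of partial orders on a finite set}, Trans. Amer. Math. Soc. \textbf{205} (1975), 205--220.

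\bibitem{Stanley} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\bibitem{Vallette} B. Vallette, \emph{Homology of generalized partition posets}, J. Pure Appl. Algebra \textbf{208} (2007), 699--725.

\end{thebibliography}
\end{document}
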